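\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\alg}{\textsc{DampCut}}
\newcommand{\sweep}{\textsc{Sweep}}

\title{\textsc{Balanced Cuts from the Power Method}\\[2pt]
{\Large A Short Proof of the Orecchia--Vishnoi Partitioning Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
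\maketitle

\begin{abstract}
We study the following task. Given a graph with $n$ vertices and $m$ edges
and a number $\gamma$, find a cut of conductance $O(\sqrt\gamma)$ that is
balanced or else contains half the volume of every set that has conductance
at most $\gamma$ and at most half the total volume. The main theorem of
Orecchia and Vishnoi \cite{OV} states that this can be done in time
$\tilde O(m/\gamma)$.

We give a short, self-contained proof. The algorithm repeats one step
$O(\log n)$ times: run the power method from a random sign vector, with the
walk damped on the set found so far, and enlarge that set greedily along a
sweep of the result. It takes time $O(m\log^2 n/\gamma)$ and its guarantees
involve only absolute constants. The analysis uses no semidefinite program,
matrix exponential, dimension reduction or rounding of vector embeddings.
It needs only the spectral theorem and the inequalities of Cauchy--Schwarz,
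Jensen and Markov.
\end{abstract}

\section{Introduction}

\subsection{Graph Partitioning}

Let $G=(V,E)$ be an undirected graph with $n$ vertices and $m$ edges. For
$S\subseteq V$, write $\vol(S)$ for the total degree of $S$ and
$\partial(S)$ for the number of edges leaving it. The \emph{conductance} of
$S$ is $\phi(S)=\partial(S)/\min\{\vol(S),\vol(\bar S)\}$, and $S$ is
\emph{$b$-balanced} if $S$ and $\bar S$ both have volume at least
$b\vol(V)$. In the \textsc{Balanced Separator} problem one looks for a
$b$-balanced cut of conductance at most $\gamma$.

Spielman and Teng \cite{ST1} introduced a form of approximation suited to
recursive algorithms. Their routine may return an unbalanced cut, but that
cut must then overlap the cuts of conductance at most $\gamma$. It runs in
nearly-linear time and achieves conductance $O(\sqrt{\gamma\log^3 n})$,
which was lowered to $O(\sqrt{\gamma\log n})$ in \cite{ACL,AP}. Orecchia and
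Vishnoi removed the last logarithm.

\begin{theorem}[{\cite[Main Theorem]{OV}}]\label{thm:ov}
Fix a constant $b\in(0,1/2]$. There is a randomized algorithm that, given
$G$ and $\gamma\in(0,1)$, finds in time $\tilde O(m/\gamma)$ a set $S$ with
$\vol(S)\le\frac78\vol(V)$ that is empty or has
$\phi(S)\le O_b(\sqrt\gamma)$. With high probability, $S$ is
$\Omega_b(1)$-balanced, or $\vol(S\cap C)\ge\frac12\vol(C)$ for every $C$
with $\vol(C)\le\frac12\vol(V)$ and $\phi(C)\le O(\gamma)$.
\end{theorem}

\subsection{Our Contribution}

We prove Theorem~\ref{thm:ov} from scratch, in the following explicit form.

\begin{theorem}[Main Theorem]\label{thm:main}
Given $G$, $\gamma\in(0,1]$ and $\delta\in(0,1)$, the algorithm \alg{} of
Figure~\ref{fig:alg} runs in time $O(m\log n\log(n/\delta)/\gamma)$. Its
output $S$ has $\vol(S)\le\frac58\vol(V)$, and $S$ is empty or has
$\phi(S)\le29\sqrt\gamma$. With probability at least $1-\delta$, one of the
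following holds:
\begin{enumerate}
\item $S$ is $\frac18$-balanced;
\item every nonempty $C\subseteq V$ with $\vol(C)\le\frac12\vol(V)$ and
$\phi(C)\le\gamma$ satisfies $\vol(S\cap C)\ge\frac12\vol(C)$.
\end{enumerate}
\end{theorem}

Taking $\delta=1/\mathrm{poly}(n)$ gives Theorem~\ref{thm:ov} for all $b$ at
once. Since no cut has conductance above $1$, any constant $K$ in the
condition $\phi(C)\le K\gamma$ is obtained by running the algorithm with
$\min\{1,K\gamma\}$ in place of $\gamma$. The usual consequence for
\textsc{Balanced Separator} is derived in Appendix~\ref{app:cor}.

\begin{corollary}\label{cor:bs}
If $G$ has a $b$-balanced cut of conductance at most $\gamma$, then with
probability at least $1-\delta$ \alg{} outputs a
$\min\{\frac18,\frac b2\}$-balanced cut of conductance at most
$29\sqrt\gamma$.
\end{corollary}

\subsection{Graph Decomposition}

The overlap condition is what Spielman and Teng \cite{ST2} need in order to
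split a graph into near-expanders. \alg{} meets the specification of
Theorem~\ref{thm:ov}, so it can serve in that application exactly as
described in \cite[Section~1.3]{OV}.

\subsection{Overview of Techniques}

\paragraph{The Orecchia--Vishnoi Approach.}
Repeatedly removing an eigenvector sweep cut \cite{KVV} achieves conductance
$O(\sqrt\gamma)$, but may take $\Omega(n)$ rounds. In \cite{OV}, unbalanced
cuts are penalized instead of removed, and a semidefinite program is solved
by the method of Arora and Kale \cite{AK}. Every round approximates a matrix
exponential and compresses the resulting embedding with the
Johnson--Lindenstrauss lemma. A three-case oracle then either sweeps the
embedding by radius or passes it to a separate random-projection rounding.

\paragraph{The Heat-Kernel Approach.}
The simplest earlier argument that we know is that of Orecchia, Sachdeva and
Vishnoi \cite{OSV}, whose theorem is stated for \textsc{Balanced Separator}.
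They replace the primal-dual framework by a trace potential, and use the
Golden--Thompson inequality to show that it falls by a constant factor in
each of $O(\log n)$ rounds. The embedding, its compression and the rounding
techniques of \cite{OV} remain, and so does the matrix exponential. They
also point out that the fast exponential routine quoted in \cite{OV} had no
known proof, and develop their own. With a Laplacian solver their running
time is $\tilde O(m)$, which is better than Theorem~\ref{thm:ov} requires
and which we do not match.

\paragraph{Our Approach.}
We keep a single set $S$ and a lazy walk $M_S$ that is damped on $S$. A
quadratic form $q_S$ measures how fast $M_S$ shrinks a vector, and the proof
compares three values of the ratio $q_S(x)/\norm{x}^2$.
\begin{itemize}
\item If $S$ fails the overlap condition, some vector has ratio at most
$7/12$.
\item The power method then gives a random vector $x$ for which the ratio of
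expectations is at most $8/12$.
\item After a greedy sweep of $x$ has enlarged $S$, the ratio of $x$ is at
least $9/12$, unless $S$ has become balanced.
\end{itemize}
The newly added vertices account for the last gap, so they carry a constant
share of $\E\norm{x}^2$, which is the trace of a power of $M_S$. Damping
them lowers that trace by a constant factor. This can happen only
$O(\log n)$ times.

\paragraph{Sources of the Ideas.}
Penalizing cuts and testing with a centered indicator vector come from
\cite{OV}. The plan of $O(\log n)$ walks of length $O(\log n/\gamma)$,
tracked by a trace, is that of \cite{OSV}. Random probes and traces of
matrix powers are familiar from cut-matching games \cite{KRV,OSVV,ADK}. The
closest of these is Vaughn's recent flow-based expander decomposition
\cite{Vaughn}. His cut player applies a matrix power to one random sign
vector per round, attenuates the walk on vertices selected by that vector,
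and uses a fourth moment to control the dependence between the two. Step~2
in Section~\ref{sec:potproof} is the same device. The integration over level
sets in Section~\ref{sec:sweep} is the standard one from Cheeger's
inequality \cite{Chung}.

What we add is Theorem~\ref{thm:sweep}, which lets one greedy pass over one
vector do the work of both the oracle and the rounding, and
Lemma~\ref{lem:trace}, an elementary substitute for the Golden--Thompson
step that applies directly to matrix powers. None of the works above is used
as a black box.

\subsection{Rest of the Paper}

Section~\ref{sec:alg} describes \alg{} and deduces Theorem~\ref{thm:main}
from one statement about the sweep and one about the potential. These are
proved in Sections~\ref{sec:sweep} and~\ref{sec:pot}. The appendix contains
two short calculations.

\section{Algorithm Statement and Main Theorems}\label{sec:alg}

\subsection{Notation}

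\paragraph{Instance graph.}
Isolated vertices have no volume and can be discarded, so we assume that all
degrees $d_i$ are positive and $2\le n\le2m$. As in \cite{OV}, running times
count arithmetic operations.

\paragraph{Vectors and operators.}
We give $\R^V$ the inner product $\ip xy=\sum_i d_ix_iy_i$. Norms,
self-adjointness and the order $\preceq$ always refer to it. Let $\one_S$ be
the indicator vector of $S$, and let $\one=\one_V$. The vectors
$e_i=\one_{\{i\}}/\sqrt{d_i}$ form an orthonormal basis. A vector is
\emph{centered} if it is orthogonal to $\one$. We use two orthogonal
projections: $Q$ projects onto the centered vectors, and $\Pi_S$ sets the
coordinates outside $S$ to zero.

\paragraph{Laplacian.}
Let $(\cL x)_i=d_i^{-1}\sum_{j:\{i,j\}\in E}(x_i-x_j)$. This operator is
self-adjoint, and
\[
\cE(x):=\ip x{\cL x}=\sum_{\{i,j\}\in E}(x_i-x_j)^2\le2\norm x^2 .
\]

\subsection{The Damped Walk}

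For $S\subseteq V$, define
\[
M_S=Q\Bigl(I-\frac1{48}\cL-\frac\gamma2\Pi_S\Bigr)Q,
\qquad
q_S(x)=\frac{\cE(x)}{24\gamma}+\norm{\Pi_Sx}^2 .
\]
Then $0\preceq M_S\preceq I$, and $M_S$ can be applied to a vector in time
$O(m)$. For centered $x$,
\begin{equation}\label{eq:form}
\ip x{M_Sx}=\norm x^2-\frac\gamma2\,q_S(x).
\end{equation}

\begin{definition}[Slow Set]
A set $S$ is \emph{slow} if $q_S(y)\le\frac7{12}\norm y^2$ for some centered
$y\ne0$.
\end{definition}

Every subset of a slow set is slow, and $V$ is not slow. By
\eqref{eq:form},
\begin{equation}\label{eq:slow}
\norm{M_S}\ge1-\frac{7\gamma}{24}\qquad\text{if $S$ is slow.}
\end{equation}
The next lemma, checked in Appendix~\ref{app:basic}, connects slowness to
the overlap condition.

\begin{lemma}[Missed Cuts]\label{lem:miss}
If $\vol(S)\le\frac18\vol(V)$ and $S$ violates condition~2 of
Theorem~\ref{thm:main}, then $S$ is slow.
\end{lemma}

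\subsection{The Algorithm}

\begin{figure}[htb]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\smallskip
\alg$(G,\gamma,\delta)$.\quad Let $k=\lceil12\ln n/\gamma\rceil$,
$T=\lceil864\ln(en^{13}/\delta)\rceil$ and $S=\emptyset$.

Repeat the following $T$ times, then output $S$.
\begin{enumerate}
\item Draw independent uniform signs $\xi_i\in\{\pm1\}$ and set
$g=\sum_i\xi_ie_i$.
\item Compute $x=M_S^kg$.
\item Set $S\leftarrow\sweep(S,x)$.
\end{enumerate}

\sweep$(S,x)$.\quad Sort the vertices by $x_i$. A \emph{sweep set} is a
prefix or suffix of this order of volume at most $\frac12\vol(V)$. For each
sweep set $B$, taking first the prefixes and then the suffixes by increasing
size, do the following. At the end, return $S$.
\begin{enumerate}
\item If $\partial(B)\le17\sqrt\gamma\cdot\vol(B\setminus S)$,
\emph{accept} $B$: set $S\leftarrow S\cup B$.
\item If $\vol(S)\ge\frac18\vol(V)$, \emph{halt} the whole algorithm and
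output $S$.
\end{enumerate}
\end{minipage}}
\caption{The \alg{} algorithm.}\label{fig:alg}
\end{figure}

\paragraph{The Sweep.}
The algorithm is given in Figure~\ref{fig:alg}. A sweep set must pay for its
boundary with the volume that it adds to $S$. This keeps the union sparse
even though accepted sets may overlap. The rejected sets, in turn, yield the
following inequality.

\begin{theorem}[Main Theorem on \sweep]\label{thm:sweep}
\sweep$(S,x)$ takes time $O(m\log n)$. If $x$ is centered and \sweep{}
returns $S'$ without halting, then $q_{S'}(x)\ge\frac34\norm x^2$.
\end{theorem}

\paragraph{The Potential.}
We measure progress by $\Phi(S)=\Tr M_S^{2k}$, with $k$ as in
Figure~\ref{fig:alg}.

\begin{theorem}[Potential Drop]\label{thm:pot}
Let $S$ be slow and let $x=M_S^kg$, with $g$ as in Figure~\ref{fig:alg}. Let
$S'\supseteq S$ be a set, depending on $g$, that always satisfies
$q_{S'}(x)\ge\frac34\norm x^2$. Then
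$\E\,\Phi(S')\le(1-\frac1{864})\Phi(S)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A round takes time $O(km+m\log n)$, which gives the stated running time.

The inequality $\partial(S)\le17\sqrt\gamma\vol(S)$ holds throughout,
because $\partial(S\cup B)\le\partial(S)+\partial(B)$ and
$\vol(S\cup B)=\vol(S)+\vol(B\setminus S)$. Just before any acceptance
$\vol(S)<\frac18\vol(V)$, so we always have $\vol(S)\le\frac58\vol(V)$.
Hence $\vol(\bar S)\ge\frac35\vol(S)$, and a nonempty output has
$\phi(S)\le\frac53\cdot17\sqrt\gamma\le29\sqrt\gamma$. If \sweep{} halts the
algorithm, the output is $\frac18$-balanced.

Let $S_t$ be the set after $t$ rounds. For the analysis, put $S_t=V$ if the
algorithm has halted in round $t$ or earlier. If the output satisfies
neither condition of the theorem, then the algorithm did not halt, and $S_T$
is slow by Lemma~\ref{lem:miss}. It remains to bound the probability that
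$S_T$ is slow.

Let $\Psi_t=\Phi(S_t)$ if $S_t$ is slow, and $\Psi_t=0$ otherwise. Condition
on the first $t-1$ rounds. If $S_{t-1}$ is not slow, neither is $S_t$, and
$\Psi_t=\Psi_{t-1}=0$. If $S_{t-1}$ is slow, round $t$ takes place and its
vector $x$ is centered. We have $q_{S_t}(x)\ge\frac34\norm x^2$, trivially if
$S_t=V$ and by Theorem~\ref{thm:sweep} otherwise, so Theorem~\ref{thm:pot}
applies. Therefore $\E\Psi_t\le(1-\frac1{864})\E\Psi_{t-1}$. As
$\Psi_0\le n$,
\[
\E\Psi_T\le ne^{-T/864}\le\frac{\delta}{en^{12}} .
\]
On the other hand, $1-\frac{7\gamma}{24}\ge e^{-\gamma/2}$ for
$\gamma\in(0,1]$. So if $S_T$ is slow, \eqref{eq:slow} gives
\[
\Psi_T\ge\norm{M_{S_T}}^{2k}\ge e^{-k\gamma}\ge\frac1{en^{12}} .
\]
By Markov's inequality, $S_T$ is slow with probability at most $\delta$.
\end{proof}

\section{Proof of Main Theorem on \sweep}\label{sec:sweep}

\begin{proof}[Proof of Theorem~\ref{thm:sweep}]
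When a vertex $i$ joins the current prefix or suffix $B$, we update
$\partial(B)$ in time $O(d_i)$. We also keep the list $B\setminus S$ and its
volume, and empty the list into $S$ at each acceptance. The time after
sorting is thus $O(m)$.

Suppose that \sweep{} returns $S'$ without halting, so
$\vol(S')<\frac18\vol(V)$. Every sweep set $B$ satisfies
\begin{equation}\label{eq:sat}
17\sqrt\gamma\cdot\vol(B\setminus S')\le\partial(B).
\end{equation}
Indeed, if $B$ was accepted, the left side is zero. If $B$ was rejected, the
inequality held at that moment, and $S$ has only grown since.

We may assume $x\ne0$. Choose $\theta$ so that $\{i:x_i>\theta\}$ and
$\{i:x_i<\theta\}$ each have volume at most $\frac12\vol(V)$. Put
$z=x-\theta\one$ and $h=\norm{\theta\one}$. Since $x$ is centered,
$\norm z^2=\norm x^2+h^2>0$.

Let $w_i=z_i|z_i|$. For $t>0$, each of $\{i:w_i>t\}$ and $\{i:w_i<-t\}$ is
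empty or a sweep set. Add \eqref{eq:sat} for these two sets and integrate
over $t>0$. A vertex $i\notin S'$ contributes $d_iz_i^2$ to the integrated
volume, and an edge $\{i,j\}$ contributes $|w_i-w_j|$ to the integrated
boundary. Since $|w_i-w_j|\le|z_i-z_j|(|z_i|+|z_j|)$, Cauchy--Schwarz gives
\[
17\sqrt\gamma\,\bigl(\norm z^2-\norm{\Pi_{S'}z}^2\bigr)
\le\sum_{\{i,j\}\in E}|z_i-z_j|\,(|z_i|+|z_j|)
\le\sqrt{2\cE(x)}\,\norm z .
\]
Bound $\norm{\Pi_{S'}z}^2$ by $\norm{\Pi_{S'}z}\norm z$ and divide by
$17\sqrt\gamma\norm z$. Using $17^2\ge288$ and
$\norm{\Pi_{S'}\theta\one}\le h/\sqrt8$, we get
\[
\norm z\le\norm{\Pi_{S'}z}+\sqrt{\frac{\cE(x)}{144\gamma}}
\le\norm{\Pi_{S'}x}+\sqrt{\frac{\cE(x)}{144\gamma}}+\frac h{\sqrt8}.
\]
By Cauchy--Schwarz, $(a+b+c)^2\le\frac43(a^2+6b^2+6c^2)$. Hence
\[
\norm x^2+h^2
\le\frac43\Bigl(\norm{\Pi_{S'}x}^2+\frac{\cE(x)}{24\gamma}+\frac34h^2\Bigr)
=\frac43\,q_{S'}(x)+h^2 .
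\]
Cancelling $h^2$ finishes the proof.
\end{proof}

\section{Proof of the Potential Drop}\label{sec:pot}

\subsection{Preliminaries}

\begin{lemma}[Trace of a Power]\label{lem:trace}
Let $M,N,\Delta$ be self-adjoint, with $0\preceq N\preceq I$,
$0\preceq\Delta\preceq I$ and $M=N+\eta\Delta$. If $k$ is a positive integer
with $k\eta\ge1$, then
\[
\Tr M^{2k}-\Tr N^{2k}\ge\tfrac12\Tr(M^k\Delta M^k).
\]
\end{lemma}

\begin{proof}
Let $u$ be a unit eigenvector of $N$, with eigenvalue $\nu\in[0,1]$. Put
$a=\ip u{\Delta u}$ and write $M^ku=\nu^ku+r$. Since $M\succeq0$, Jensen's
inequality in an eigenbasis of $M$ gives
\[
\ip u{M^ku}\ge\ip u{Mu}^k=(\nu+\eta a)^k
\ge\nu^k+k\eta a\nu^{k-1}\ge\nu^k+a\nu^k .
\]
Thus $\ip ur\ge a\nu^k$, and so
\[
\norm{M^ku}^2-\nu^{2k}=2\nu^k\ip ur+\norm r^2\ge a\nu^{2k}+\norm r^2 .
\]
Also, because $0\preceq\Delta\preceq I$,
\[
\ip{M^ku}{\Delta M^ku}\le2\nu^{2k}\ip u{\Delta u}+2\ip r{\Delta r}
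\le2\bigl(a\nu^{2k}+\norm r^2\bigr).
\]
Combine these two bounds and sum over an orthonormal eigenbasis of $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pot}}\label{sec:potproof}

\begin{proof}
Write $M=M_S$, $\Phi=\Phi(S)$ and $U=S'\setminus S$.

\medskip\noindent
\emph{Step 1: $U$ carries much of $x$.}
We have $\E\ip g{Ag}=\Tr A$ for every operator $A$. So $\E\norm x^2=\Phi$
and $\E\ip x{Mx}=\Tr M^{2k+1}$. Apply Jensen's inequality to the $n$
nonnegative eigenvalues of $M$, and then use $\Phi\ge\norm M^{2k}$,
\eqref{eq:slow} and $n^{-1/(2k)}\ge1-\frac\gamma{24}$:
\[
\Tr M^{2k+1}\ge n\Bigl(\frac\Phi n\Bigr)^{1+\frac1{2k}}
\ge\norm M\,n^{-\frac1{2k}}\,\Phi
\ge\Bigl(1-\frac\gamma3\Bigr)\Phi .
\]
By \eqref{eq:form}, this says that $\E\,q_S(x)\le\frac23\Phi$. Therefore
\[
\E\norm{\Pi_Ux}^2=\E\,q_{S'}(x)-\E\,q_S(x)
\ge\frac34\Phi-\frac23\Phi=\frac\Phi{12}.
\]

\medskip\noindent
\emph{Step 2: $U$ carries much of the trace.}
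Let $X_i=\ip{e_i}x$ and $p_i=\E X_i^2=\ip{e_i}{M^{2k}e_i}$, so that
$\sum_ip_i=\Phi$. Each $X_i$ has the form $\sum_jc_j\xi_j$ with fixed
coefficients, so $\E X_i^4=3(\sum_jc_j^2)^2-2\sum_jc_j^4\le3p_i^2$. Vertices
with $p_i=0$ have $X_i=0$ and are omitted from the sums below. However $U$
depends on $g$, Cauchy--Schwarz gives
\[
\Bigl(\frac\Phi{12}\Bigr)^2
\le\Bigl(\E\sum_{i\in U}X_i^2\Bigr)^2
\le\Bigl(\E\sum_{i\in U}p_i\Bigr)\Bigl(\E\sum_{i\in V}\frac{X_i^4}{p_i}\Bigr)
\le3\Phi\cdot\E\sum_{i\in U}p_i .
\]
As $\Phi>0$, we obtain $\E\sum_{i\in U}p_i\ge\Phi/432$.

\medskip\noindent
\emph{Step 3: damping $U$ removes half of its share.}
For each outcome of $g$, apply Lemma~\ref{lem:trace} with $N=M_{S'}$,
$\Delta=Q\Pi_UQ$ and $\eta=\gamma/2$. Note that $k\eta\ge6\ln n\ge1$. Since
$QM=MQ=M$,
\[
\Phi-\Phi(S')\ge\tfrac12\Tr(M^k\Pi_UM^k)=\tfrac12\sum_{i\in U}p_i .
\]
By Step 2, the right side has expectation at least $\Phi/864$.
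\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Corollary~\ref{cor:bs}}\label{app:cor}

\begin{proof}
Under condition~1 of Theorem~\ref{thm:main} there is nothing to show. Under
condition~2, let $C$ be the side of smaller volume of the given cut. Then
$\vol(S)\ge\frac12\vol(C)\ge\frac b2\vol(V)$, while
$\vol(\bar S)\ge\frac38\vol(V)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:miss}}\label{app:basic}

\begin{proof}
Let $C$ violate condition~2, and put $c=\vol(C)/\vol(V)\in(0,\frac12]$. The
vector $y=\one_C-c\one$ is centered, and $\norm y^2=(1-c)\vol(C)>0$. First,
\[
\cE(y)=\partial(C)\le\gamma\vol(C)\le2\gamma\norm y^2 .
\]
Second, we have $\vol(S\cap C)\le\frac12\vol(C)$,
$c\vol(S)\le\frac18\vol(C)$ and $\frac c8\le\frac{c(1-c)}2$, so
\[
\norm{\Pi_Sy}^2\le(1-c)^2\vol(S\cap C)+c^2\vol(S)
\le\Bigl(\frac{(1-c)^2}2+\frac c8\Bigr)\vol(C)\le\frac12\norm y^2 .
\]
Hence $q_S(y)\le(\frac1{12}+\frac12)\norm y^2=\frac7{12}\norm y^2$.
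\end{proof}

\end{document}
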